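\documentclass[prd,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Quarkonium dissociation time for an arbitrary boost-invariant holographic quench}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time taken by a quark-antiquark string to fall into the horizon dual to a far-from-equilibrium boost-invariant plasma is determined analytically, for any smooth boundary quench and any orientation of the pair. The result is an expansion in the inverse heavy quark mass, with closed-form coefficients and an estimate of the remainder, and it does not rely on hydrodynamics. The first three orders are fixed by the boundary metric. The plasma enters at fourth order, through a radial integral ending on the horizon, and its energy density and pressure enter at fifth order. A heavy transverse pair dissociates faster than a longitudinal one when the longitudinal expansion rate exceeds the transverse rate, and more slowly in the opposite case. For these two orientations, under a concavity condition on the metric, the dissociation time is exactly independent of the quark separation above a sharp threshold, and strictly longer below it.
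\end{abstract}

\maketitle

Heavy quark pairs are created in the first instants of a relativistic heavy ion collision, before the surrounding matter can be described as a fluid. The use of quarkonium suppression as a probe of deconfinement \cite{MS} therefore calls for an understanding of dissociation in a medium that is both strongly coupled and far from equilibrium. In particular, one would like to know which properties of such a medium a dissociation time measures.

The question can be posed precisely in ${\cal N}=4$ supersymmetric Yang-Mills theory, by means of gauge/gravity duality \cite{AdSCFT}. A short deformation of the boundary metric, a quench, creates an anisotropic plasma dual to a time-dependent black brane \cite{CY,BCDG}. A quark-antiquark pair corresponds to an open string, and the radial position $r_0$ of its endpoints is proportional to the quark mass when the latter is large \cite{KK}.

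Wilson loops have been used to study screening in a hot wind and in anisotropic plasmas \cite{screen}, and recently to compute real-time amplitudes in a thermal state \cite{CS}. In a different approach the string is released near the boundary, and dissociation is identified with its arrival at the horizon \cite{LS,IK}. In static backgrounds, energy conservation reduces this problem to a quadrature if the string is taken to be straight, an approximation adopted for large separations \cite{IK,static}. Strings of finite length driven across the Poincar\'e horizon have been evolved numerically \cite{IM}.

The closest work to ours is that of Bellantuono, Colangelo, De Fazio, Giannuzzi and Nicotri \cite{source}, who computed the dissociation time $t_D$ numerically for two quench profiles and two orientations. They found that $t_D$ is shorter for a transverse pair after the quench, that the two orientations fluctuate in opposite directions during the pulses, and that the separation matters little. They left two problems open: to disentangle analytically the effect of the curved boundary from that of the matter, and to relate $t_D$ to the pressures. To our knowledge neither has been solved since. Here we solve both for heavy quarks. Equation~(\ref{main}) gives $t_D$ through order $r_0^{-4}$ for an arbitrary quench, state and orientation, and Eq.~(\ref{state}) gives its complete dependence on the state through order $r_0^{-5}$. Equation~(\ref{finiteL}) determines when the straight-string value is exact for a string of finite length.

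\medskip
We use the geometry of Refs.~\cite{CY,BCDG,source}. With $t$ the proper time, $y$ the rapidity and $\gamma(t)$ any smooth profile, the boundary and bulk metrics are
\bea
ds_4^2&=&-dt^2+a_x^2\,dx_\perp^2+a_y^2\,dy^2\,,\qquad a_x=e^{\gamma/2}\,,\quad a_y=t\,e^{-\gamma}\,,\nn\\
ds_5^2&=&2\,dr\,dt-A\,dt^2+\Sigma_x\,dx_\perp^2+\Sigma_y\,dy^2\,,\qquad \Sigma_i=\Sigma^2e^{2\nu_iB}\,,
\eea
where $\nu_x=1/2$ and $\nu_y=-1$. Dots denote $t$ derivatives and primes $r$ derivatives. The freedom to shift $r$ is fixed by $(A-r^2)/r\to0$ at the boundary, as in \cite{BCDG}.

The horizon $r_H(t)$ can be either the event or the apparent one. We make the usual regularity assumptions in a neighborhood of the time $t_i>0$ at which the string is released: $r_H$ is smooth, the metric is smooth and nondegenerate for $r\ge r_H$, and its large-$r$ expansion can be differentiated term by term. Any such solution of the Einstein equations will be called a state.

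With $d_+=\partial_t+\frac12A\,\partial_r$, three of the Einstein equations read \cite{CY}
\be
\Sigma''+\tfrac12B'^2\Sigma=0\,,\qquad (\Sigma^2d_+\Sigma)'=2\Sigma^3\,,\qquad
\Sigma(d_+B)'+\tfrac32\left(\Sigma'd_+B+B'd_+\Sigma\right)=0\,.
\ee
Let $h=1/(3t)$, $b=\dot\gamma-2h$, $R=r+h$ and
\be
\omega=\dot b+hb-b^2=\ddot\gamma+\frac{5\dot\gamma}{3t}-\dot\gamma^2\,,\qquad
A_2=\frac{5\dot\gamma}{3t}-\frac54\dot\gamma^2\,.
\ee
Solving order by order in $1/R$ one finds
\bea
A&=&r^2+A_2+{\cal O}(r^{-2}\ln r)\,,\nn\\
\Sigma&=&t^{1/3}\Big[R-\frac{b^2}{4R}-\frac{b(\omega+b^2)}{12R^2}\Big]+{\cal O}(r^{-3}\ln r)\,,\label{asy}\\
B&=&\gamma-\frac23\ln t+\frac bR+\frac{\omega+b^2}{4R^2}+\frac{3b^3-\dot\omega-2(h+b)\omega}{12R^3}+{\cal O}(r^{-4}\ln r)\,.\nn
\eea
The terms displayed are the same in all states.

Consider a pair which at $t_i$ makes an angle $\vartheta$ with the collision axis. We parametrize its direction by $x_1=w\sin\vartheta/a_x(t_i)$ and $y=w\cos\vartheta/a_y(t_i)$, and define
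\be
\Sigma_w=\frac{\sin^2\vartheta}{a_x^2(t_i)}\Sigma_x+\frac{\cos^2\vartheta}{a_y^2(t_i)}\Sigma_y\,,\qquad
a^2(t)=\lim_{r\to\infty}\frac{\Sigma_w}{r^2}\,,\qquad H=\frac{\dot a}{a}\,.
\ee
Thus $a(t_i)=1$, and $H$ is the expansion rate of the boundary along the pair. Let $f_x(t)$ and $f_y(t)$ be the fractions of $a^2$ coming from the two terms, equal to $\sin^2\vartheta$ and $\cos^2\vartheta$ at $t_i$. Then $H=f_xH_x+f_yH_y$, with $H_x=\dot\gamma/2$ and $H_y=1/t-\dot\gamma$. In terms of $u=r+H$, Eq.~(\ref{asy}) gives
\be
\frac{\Sigma_w}{a^2}=u^2+\sigma_2+\frac{\sigma_3}{u}+{\cal O}(u^{-2}\ln u)\,,\label{Sw}
\ee
\be
\sigma_2=f_xf_y(H_y-H_x)^2+\frac\omega2\sum_if_i\nu_i\,,\qquad
\sigma_3=-\frac16\sum_if_i\nu_i\Big\{\dot\omega+\big[2h+(3-4\nu_i)b\big]\omega\Big\}\,.\label{sigmas}
\ee

The state appears at the next order. We write the stress tensor as $T^\mu_{\ \nu}=\frac{N_c^2}{2\pi^2}{\rm diag}(-\epsilon,p_\perp,p_\perp,p_\parallel)$ and set $p_w=f_xp_\perp+f_yp_\parallel$. If $\delta$ denotes the difference between two states with the same boundary metric near $t_i$, the holographic dictionary (Eqs.~(36)--(38) of \cite{BCDG}) gives
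\be
\delta A=-\frac{4\,\delta\epsilon}{3r^2}+{\cal O}(r^{-3}\ln r)\,,\qquad
\frac{\delta\Sigma_w}{a^2}=\frac{\delta p_w-\delta\epsilon/3}{r^2}+{\cal O}(r^{-3}\ln r)\,.\label{dict}
\ee

\vspace*{0.5cm}
The string starts from $r(t_i,w)=r_0$ with velocity $\dot r(t_i,w)=v$, and its endpoints are held at $w=\pm L$, $r=r_0$. The heavy quark limit is $z\equiv1/r_0\to0$, with the geometry and $v$ fixed. We begin with $L=\infty$, for which the profile $r(t)$ does not depend on $w$, and treat finite $L$ afterwards. The equations for $x_\perp$ and $y$ are then satisfied identically for every $\vartheta$, since the induced metric is diagonal and independent of $w$. The Nambu-Goto action, with tension $T_f$, becomes
\be
S_{NG}=-T_f\int dw\,dt\,\sqrt{\Sigma_w(A-2\dot r)}\,,\label{action}
\ee
and $t_D$ is defined by $r(t_i+t_D)=r_H(t_i+t_D)$.

As for any string invariant under an isometry \cite{geod}, Eq.~(\ref{action}) is a geodesic problem, here for the metric $\Sigma_w(2\,dr\,dt-A\,dt^2)$. It is convenient to replace $r$ by an affine parameter of the ingoing light rays of this metric. Define $\Phi(t,r)$ by
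\be
\Phi'=\frac{\Sigma_w}{a^2}\,,\qquad \Phi=\frac{u^3}{3}+\sigma_2u+\sigma_3\ln u+o(1)\quad(u\to\infty)\,.
\ee
Its value on the horizon is the finite quantity
\be
{\cal I}(t)=\lim_{u\to\infty}\Big[\frac{u^3}{3}+\sigma_2u+\sigma_3\ln u-\int_{r_H}^{u-H}\frac{\Sigma_w}{a^2}\,dr\Big]\,.\label{I}
\ee
We introduce new coordinates $(\eta,\chi)$ through
\be
d\eta=\frac{dt}{a}\,,\qquad \eta(t_i)=0\,,\qquad \chi=a^3\Phi\equiv\frac{\rho^3}{3}\,,
\ee
where $\rho$ is real and may have either sign. The action becomes $-T_f\int dw\,d\eta\,W$, with
\be
W^2=a^2\Sigma_w(A-2\dot r)=U-2\frac{d\chi}{d\eta}\,,\qquad U(\eta,\chi)=a^4\left(A\Phi'+2\partial_t\Phi+6H\Phi\right).
\ee
The exact equations of motion are
\be
\frac{d\chi}{d\eta}=\frac{U-W^2}{2}\,,\qquad \frac{dW}{d\eta}=\frac W2\,\partial_\chi U\,.\label{eom}
\ee
The horizon lies at $\chi_H=a^3{\cal I}$, and the rest of the geometry is contained in $U$.

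From (\ref{asy}) and (\ref{Sw}) we have $\rho/a=u+\sigma_2/u+\sigma_3\ln u/u^2+\ldots$ and $U/a^4=u^4+(\mu+4\sigma_2)u^2+\mu_3u+{\cal O}(\ln u)$, where
\be
\mu=H^2+2\dot H+A_2-3\sigma_2\,,\qquad \mu_3=\sigma_3+2\dot\sigma_2+4H\sigma_2\,.\label{mu}
\ee
Therefore $U=\rho^4+V$, with
\be
V=a^2\mu\,\rho^2+a^3\Big(\mu_3-4\sigma_3\ln\frac\rho a\Big)\rho+{\cal O}(\ln\rho)\,.\label{V}
\ee
There is no cubic term. Since $U$ is smooth in $\chi$, everywhere outside the horizon
\be
|V|\le C(1+\rho^2)\,,\qquad |\partial_\chi V|\le\frac{C}{1+|\rho|}\,.\label{bounds}
\ee
Here and below $C$ stands for positive constants independent of $r_0$.

\medskip
Before dealing with the general geometry we solve the case $V=0$, which describes pure AdS$_5$. Define
\be
\rho_*^2=\frac12\Big(W+\frac{\rho^4}{W}\Big)\,,\qquad \xi=\frac{\rho}{\rho_*}\,,\qquad P=\frac{W}{\rho_*^2}-1\,,\qquad e^\theta=\frac{W}{\rho^2}\,,
\ee
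so that $P^2=1-\xi^4$ and $P=\tanh\theta$. For $V=0$, Eqs.~(\ref{eom}) conserve $\rho_*$ and give $d\xi/d\eta=-\rho_*P(1+P)/\xi^2$. The time left before the string reaches $\rho=0$ is
\be
{\cal T}(\chi,W)=\frac{\tau}{\rho_*}=\frac{c}{\rho}\,,\qquad
\tau=\int_0^\xi\frac{\xi^2\,d\xi}{P(1+P)}=\frac{1-P}{\xi}-j(\xi)\,,\qquad j(\xi)=\int_0^\xi\frac{\xi^2d\xi}{P}\,,\label{T}
\ee
where $c=\xi\tau$. These functions continue smoothly through the turning point $P=0$ when $\theta$ is used as the variable. Through $\xi=0$ they continue with $\tau=\xi^3/6+{\cal O}(\xi^7)$.

All our coefficients can be expressed by means of the lemniscate constants
\be
K=\int_0^1\frac{d\xi}{P}=1.31103\,,\qquad J=j(1)=\frac{\pi}{4K}=0.59907\,,\qquad c_0=1-J=0.40093\,.
\ee
Differentiating (\ref{T}) gives
\be
\frac{dc}{d\theta}=-\frac{1-P+cP}{2}\,,\qquad c=c_0-\frac\theta2+\frac J4\theta^2+\frac{\theta^3}{12}+{\cal O}(\theta^4)\,.\label{c}
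\ee
A string released at rest has $\theta=0$ and $t_D=c_0/r_0$, the AdS$_5$ value found in \cite{source}.

\medskip
We now turn to the quenched geometry, keeping the definitions of $\rho_*,\xi,P,\theta,\tau$ and ${\cal T}$ as functions of $(\chi,W)$. Equations (\ref{eom}) and (\ref{c}) imply
\bea
\frac{d{\cal T}}{d\eta}&=&-1+{\cal D}\,,\qquad
{\cal D}=\frac{(1-P)(1-c)}{2\rho^4}\,V-\frac{1-P+cP}{4\rho}\,\partial_\chi V\,,\label{D}\\
\frac{d\ln\rho_*^2}{d\eta}&=&\frac{\rho V}{W\rho_*^2}+\frac P2\,\partial_\chi V\,.\label{drift}
\eea
Integrating (\ref{D}) from the release to the horizon crossing, which occurs at $\eta=\eta_D$, we obtain the exact identity
\be
\eta_D=\frac{c(\theta_0)}{\rho_0}+\int_0^{\eta_D}{\cal D}\,d\eta-{\cal T}_H\,.\label{identity}
\ee
The initial values are, up to ${\cal O}(z^4\ln z)$ and with all coefficients taken at $t_i$,
\bea
z\rho_0&=&1+Hz+\sigma_2z^2+(\sigma_3\ln r_0-H\sigma_2)z^3\,,\nn\\
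\theta_0&=&-Hz+\Big(\frac\mu2-\dot H-v\Big)z^2+\Big(\frac{\sigma_3}{2}-2\sigma_3\ln r_0+3H\sigma_2-\frac{H^3}{3}\Big)z^3\,.\label{init}
\eea

Near the horizon $V$ is not small compared with $\rho^4$, but the expansion of (\ref{identity}) is nevertheless under control. Suppose that $\frac12\le z\rho_*\le2$ and $P\ge-\frac12$. Since $1-P$ and $c$ are ${\cal O}(\xi^4)$, Eq.~(\ref{bounds}) gives
\be
|{\cal D}|\le Cz^4(1+\rho^2)\le Cz^2\,,\qquad \Big|\frac{d\ln\rho_*}{d\eta}\Big|\le\frac{C}{1+|\rho|}\,.\label{est}
\ee
As $\tau=\rho_*{\cal T}={\cal O}(\xi^3)$, it follows that $d\tau/d\eta=-\rho_*[1+{\cal O}(z^2)]$. Hence $\tau$ decreases and can be used as the parameter along the trajectory. The total change of $\ln\rho_*$ is at most $Cz^2\int d\tau/|\xi|={\cal O}(z^2)$. For small $z$ the two suppositions therefore remain true until the horizon is reached, and uniformly along the fall
\be
\rho_*=\rho_0\,[1+{\cal O}(z^2)]\,,\qquad d\eta=-\frac{d\tau}{\rho_0}\,[1+{\cal O}(z^2)]\,.\label{traj}
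\ee
At the crossing $\xi={\cal O}(z)$, so that
\be
{\cal T}_H=\frac{\chi_H(\eta_D)}{2\rho_0^4}+{\cal O}(z^6)\,.\label{TH}
\ee

The integral in (\ref{identity}) is ${\cal O}(z^3)$. Dropping the corrections in (\ref{traj}) changes it by ${\cal O}(z^5)$, and dropping the remainder in (\ref{V}) changes it by ${\cal O}(z^5\ln z)$. Any bounded range of $\rho$ is crossed in a time ${\cal O}(z^4)$, and by (\ref{est}) it contributes only ${\cal O}(z^8)$. It is thus enough to integrate the explicit terms of (\ref{V}) along the AdS$_5$ trajectory.

A term $V=\rho^{4-n}$, integrated from $\xi=1$ to $\xi=0$, contributes $\kappa_n/\rho_0^{n+1}$, with
\be
\kappa_n=\frac14\int_0^{c_0}\big[(n-2)(1-P+cP)-2c\big]\frac{d\tau}{\xi^n}=\frac{(n-1)M_n-c_0}{4}\,,\qquad
M_n=\int_0^1\frac{(1-P)^2}{\xi^{n+2}P}\,d\xi\,.
\ee
The second form follows on integrating by parts with $[(n-2)P-2]\,\xi^{1-n}d\tau=-d[(1-P)\xi^{-n}]$. For even $n$, the identity $d(P\xi^{-l})=[(l-2)\xi^4-l]\,\xi^{-l-1}d\xi/P$ gives $M_2=(2-K)/3$ and $M_4=(2-J)/5$. For $n=3$, using $P$ as the variable,
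\be
M_3=\frac12\int_0^1\frac{dP}{(1+P)^2}=\frac14\,,\qquad
\partial_nM_n\big|_{n=3}=-\frac18\int_0^1\frac{\ln(1-P^2)}{(1+P)^2}\,dP=\frac{2\ln2-1}{16}\,.
\ee
We obtain
\be
\kappa_2=-\frac{1-3J+K}{12}\,,\qquad\kappa_3=\frac{2J-1}{8}\,,\qquad\kappa_4=\frac{1+2J}{20}\,,\qquad
\partial_n\kappa_n\big|_{n=3}=\frac{1+2\ln2}{32}\,.
\ee
The last coefficient accounts for the term $\rho\ln\rho=-\partial_n\rho^{4-n}|_{n=3}$.

The quadratic term of (\ref{V}), for which ${\cal D}=-a^2\mu c/(2\rho^2)$, gives two further contributions at order $z^4$. First, the fall starts at $\tau=c_0+Hz/2+{\cal O}(z^2)$ rather than at $c_0$, which adds $-c_0H\mu z^4/4$. Second, $a^2\mu$ varies during the fall, which adds $-k(\dot\mu+2H\mu)z^4$, where
\be
2k=\int_0^{c_0}(c_0-\tau)\,\tau\,\frac{d\tau}{\xi}=\frac{c_0}{3}-\frac23M_3-\frac16\int_0^1(2\tau-c_0)\frac{d\xi}{P}\,.\label{kint}
\ee
Here we have integrated by parts twice, using $\frac{d\tau}{\xi}=d\big(\frac{1-P}{2\xi^2}\big)$ and $\frac{1-P}{2\xi^2}d\tau=d\big(\frac{1-P}{3\xi^3}\big)-\frac{d\xi}{6P}$.

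To compute the last integral we use Fagnano's substitution $\tilde\xi^2=(1-\xi^2)/(1+\xi^2)$. It preserves $|d\xi|/P$ and satisfies $j(\xi)+j(\tilde\xi)=J-\xi\tilde\xi$, as one checks by differentiation. Therefore $\int_0^1(J-2j)\,d\xi/P=\int_0^1\xi\,d\xi/(1+\xi^2)=\frac12\ln2$. Since also $\int_0^1(1-P)\,d\xi/(\xi P)=\frac12\ln2$, the integral in (\ref{kint}) equals $\frac32\ln2-K$, and
\be
k=\frac{1-2J+K}{12}-\frac{\ln2}{8}\,.
\ee

Collecting the terms of (\ref{identity}), up to ${\cal O}(z^5\ln z)$,
\be
\eta_D=\frac{c(\theta_0)}{\rho_0}+\frac{\kappa_2\mu}{\rho_0^3}
+z^4\Big[-\frac{c_0}{4}H\mu-k(\dot\mu+2H\mu)+\kappa_3(\mu_3-4\sigma_3\ln r_0)+\frac{1+2\ln2}{8}\sigma_3-\frac{\cal I}{2}\Big]\,.
\ee
It remains to insert (\ref{c}) and (\ref{init}), and to integrate $dt=a\,d\eta$:
\be
t_D=\eta_D+\frac H2\eta_D^2+\frac{\dot H+2H^2}{6}\eta_D^3+\frac{\ddot H+7H\dot H+6H^3}{24}\eta_D^4+{\cal O}(z^5)\,.
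\ee
This gives our main result, valid for any quench, state and orientation:
\be
\boxed{\;t_D=\frac{c_0}{r_0}+\frac{J^2H}{2r_0^2}+\frac{C_3}{r_0^3}+\frac{C_4-{\cal I}/2}{r_0^4}+{\cal O}\Big(\frac{\ln r_0}{r_0^5}\Big)\;}\label{main}
\ee
All quantities are evaluated at $t_i$, and
\bea
C_3&=&\frac v2+\frac{3+c_0^3}{6}\dot H+\frac{4-3J-4J^3}{12}H^2-\frac{4-3J+K}{12}\mu-c_0\sigma_2\,,\nn\\
C_4&=&\frac{c_0^4\ddot H+c_0^2(1-2J+7J^2)H\dot H+(6J^4+6J^2-1)H^3}{24}
+\Big(\frac{\ln2}{4}+\frac{\pi}{48}-\frac{3-2J+3J^2}{12}\Big)H\mu\nn\\
&&-\,k\dot\mu+\frac{2J-1}{4}\dot\sigma_2-\Big(J^2+\frac12\Big)H\sigma_2+\frac{\ln(2r_0^2)-c_0}{4}\,\sigma_3\,.\label{coeffs}
\eea
By (\ref{sigmas}) and (\ref{mu}), $C_3$ and $C_4$ are explicit functions of $t_i$, $\vartheta$, $v$ and the derivatives of $\gamma$. The only quantity in (\ref{main}) that depends on the state is ${\cal I}$.

\medskip
The dependence on the state can be followed one order further. Take two states with the same boundary metric, and set $\delta\sigma_4=\delta p_w-\delta\epsilon/3$ and $\delta\mu_4=5\,\delta\sigma_4-4\,\delta\epsilon/3$. Equation~(\ref{dict}) gives $\delta\Phi=-\delta\sigma_4/u+\ldots$, and hence, to leading order,
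\be
\delta V=a^4\delta\mu_4+{\cal O}(\rho^{-1}\ln\rho)\,,\qquad \frac{\delta\rho_0}{\rho_0}=-z^4\delta\sigma_4\,,\qquad \delta\theta_0=\frac{z^4}{2}\delta\mu_4\,.
\ee
Subtracting Eqs.~(\ref{D}) and (\ref{drift}) for the two states, one finds that $z\rho_*$ and $\eta/z$ at equal $\tau$ differ by ${\cal O}(z^4)$. The part of $V$ common to both states therefore cancels from the difference of (\ref{identity}), up to ${\cal O}(z^7)$. The first two terms of (\ref{identity}) give $z^5[(\kappa_4-\frac14)\delta\mu_4+c_0\delta\sigma_4]$.

The third term is given by (\ref{TH}). It contributes $-a^4\delta{\cal I}/(2\rho_0^4)$ to $\delta t_D$, with $a$ and ${\cal I}$ evaluated at $t_i+c_0z$. Adding the two contributions,
\be
\delta t_D=-\frac{\delta{\cal I}}{2r_0^4}
+\frac{1}{r_0^5}\Big[\frac{8+J}{30}\,\delta\epsilon-\frac J2\,\delta p_w+2JH\,\delta{\cal I}-\frac{c_0}{2}\,\delta\dot{\cal I}\Big]
+{\cal O}\Big(\frac{\ln r_0}{r_0^6}\Big)\,.\label{state}
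\ee
This relation between the dissociation time and the pressure along the pair holds arbitrarily far from equilibrium.

As a check, consider the static black brane, for which ${\cal I}=r_H^3/3$ and $\epsilon=3p_w=3r_H^4/4$. For $v=0$, Eq.~(\ref{state}) gives $t_D=c_0/r_0-r_H^3/(6r_0^4)+(2-J)r_H^4/(10r_0^5)+\ldots$. This agrees with the expansion of the exact quadrature \cite{source}
\be
t_D=\int_{r_H}^{r_0}\frac{r^2\,dr}{r_0^4-r^4+\sqrt{(r_0^4-r^4)(r_0^4-r_H^4)}}\,.
\ee

The dependence on the orientation follows at once from (\ref{main}). With $t_D^x$ and $t_D^y$ the times for a transverse and a longitudinal pair,
\be
t_D(\vartheta)-t_D^x=\frac{J^2\cos^2\vartheta}{2r_0^2}\Big(\frac1{t_i}-\frac32\dot\gamma\Big)+{\cal O}(r_0^{-3})\,,\qquad
2t_D^x+t_D^y=\frac{3c_0}{r_0}+\frac{J^2}{2r_0^2t_i}+{\cal O}(r_0^{-3})\,.\label{angle}
\ee
After the quench $\dot\gamma=0$, so in every state a sufficiently heavy transverse pair dissociates first. The ordering is reversed whenever $\dot\gamma>2/(3t_i)$. The quench drops out of the second relation, which explains why the maxima of $t_D^x$ were found in \cite{source} to coincide with the minima of $t_D^y$.

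The dependence on $v$ is linear to the order of (\ref{main}), with slope $1/(2r_0^3)$ for all quenches and orientations. For $r_0=12$ this is $2.89\times10^{-4}$. The four slopes reported in \cite{source} lie between $2.87\times10^{-4}$ and $2.88\times10^{-4}$.

\medskip
In the hydrodynamic regime ${\cal I}$ can also be computed in closed form. Define the temperature by $\epsilon=\frac34(\pi T)^4$. To first order in gradients, the fluid/gravity metric \cite{fluid} has its horizon at $R=\pi T$, and
\be
\frac{\Sigma_w}{a^2}=R^2\Big[1+\frac{2(H-h)}{\pi T}F\Big(\frac{R}{\pi T}\Big)\Big]\,,\qquad
F(\zeta)=\int_\zeta^\infty\frac{(s^3-1)\,ds}{s(s^4-1)}\,,\qquad p_w-\frac\epsilon3=-\frac{(\pi T)^3}{2}(H-h)\,.
\ee
We integrate by parts and use $\frac{(s^3-1)^2}{s(s^4-1)}=s-\frac1s+\frac1{s+1}-\frac1{s^2+1}$. This gives $\int_1^\zeta s^2F\,ds=\zeta^2/2-\beta/6+o(1)$ for large $\zeta$, with $\beta=1+2\ln2+\pi/2$. Equation~(\ref{I}) then becomes, to the same order in gradients,
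\be
{\cal I}=\frac{(\pi T)^3}{3}\Big[1+\beta\,\frac{H-h}{\pi T}\Big]
=\frac{(\pi T)^3}{3}\Big[1-\frac{3\beta}{2}\,\frac{p_w-\epsilon/3}{\epsilon}\Big]\,.\label{hydro}
\ee
The leading effect of the medium is thus proportional to the entropy density, with a correction fixed by the pressure anisotropy. In Bjorken flow $p_\parallel<p_\perp$, so the plasma shortens $t_D^y$ more than $t_D^x$. It opposes the ordering (\ref{angle}).

Table~\ref{tab} compares Eqs.~(\ref{main}), (\ref{state}) and (\ref{hydro}) with the values at $r_0=12$ and $v=0$ quoted in \cite{source} for the two quench models ${\cal A}(2)$ and ${\cal B}$. We use $T=\Lambda(\Lambda t)^{-1/3}[1-(\Lambda t)^{-2/3}/(6\pi)+\ldots]$ with the published values of $\Lambda$ \cite{BCDG,source}, so no parameter is adjusted. The state-independent term of order $r_0^{-5}$, of size $H^4/r_0^5\sim10^{-8}$, is omitted.

The splitting between the orientations is reproduced within $5\%$, and the plasma term removes most of the discrepancy left by the boundary terms. The times themselves agree within $0.3\%$. The remaining offset, however, is a sizable fraction of the plasma term, and we have not identified its origin. The table therefore does not accurately test the isotropic part of ${\cal I}$.

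\begin{table}[h]
\caption{Analytic formulas compared with the numerical results of Ref.~\cite{source}, one unit of time after the end of the pulses.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
 & & & \multicolumn{2}{c}{$t_D^x$} & \multicolumn{4}{c}{$10^4\,(t_D^y-t_D^x)$}\\
model & $t_i$ & $\Lambda$ & formula & Ref.~\cite{source} & boundary & plasma & sum & Ref.~\cite{source}\\ \hline
${\cal A}(2)$ & 4.25 & 1.73 & 0.03329 & 0.03323 & 2.90 & $-0.43$ & 2.46 & 2.36\\
${\cal B}$ & 6 & 1.12 & 0.03337 & 0.03334 & 2.05 & $-0.15$ & 1.90 & 1.83
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip
Let us now consider a finite separation $2L$. We write $\bar r(t)$ for the homogeneous solution, and set $S=\sqrt{\Sigma_w}$ and $\bar q=(A-2\dot{\bar r})^{1/2}$. In conformal gauge the string obeys a semilinear wave equation, so the influence of the endpoints spreads along the null lines $dw/dt=\pm\bar q/S$ of the world sheet. During the fall it covers the distance
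\be
L_c=\int_{t_i}^{t_i+t_D}\frac{\bar q}{S}\,dt=\int_0^{\eta_D}\frac{W}{\Sigma_w}\,d\eta\,.\label{Lc}
\ee
For $L\ge L_c$ the segment $|w|\le L-L_c$ thus crosses the horizon exactly at $t_i+t_D$, for any $r_0$ and $\vartheta$.

By (\ref{traj}), $\rho_0L_c=\int(\rho^2/\Sigma_w)\,d\xi/P+{\cal O}(z^2)$. With $\rho^2/\Sigma_w$ replaced by $1$, the integral is $K+Hz/2-\rho_Hz+{\cal O}(z^2)$, where $\rho_H$ is the horizon value of $\rho$. The rest is, to the same accuracy, $z\int_{\rho_H}^\infty(\rho^2/\Sigma_w-1)\,d\rho=z(\rho_H-r_H-H)$, because $\rho^2d\rho=\Sigma_wdr$ at $t_i$. Hence
\be
L_c=\frac{K}{r_0}-\frac{r_H+(K+\frac12)H}{r_0^2}+{\cal O}(r_0^{-3})\,.
\ee

Causality does not exclude that some other part of the string arrives earlier. We rule this out for $w$ along $x_\perp$ or $y$, for $v\le0$ and large $r_0$, under the condition
\be
(\ln\Sigma_w)''<0\qquad\mbox{for } t=t_i\,,\ r\ge r_H\,.\label{concave}
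\ee
This condition implies $S'>0$. It holds for the black brane, where the left-hand side is $-2/r^2$, and for states close to it. Let $t_D(L)$ be the time elapsed when any point of the string first touches the horizon, infinite if none does. We shall show that
\be
t_D(L)=t_D\quad\mbox{for }L\ge L_c\,,\qquad\qquad t_D(L)>t_D\quad\mbox{for }L<L_c\,.\label{finiteL}
\ee
The proof uses double-null coordinates, as in \cite{IM}, and the idea of an invariant region for a hyperbolic system \cite{CCS}.

Let subscripts $\pm$ on $t,r,w$ denote derivatives along the two null coordinates. Define $q_\pm$ by $Sw_\pm=\pm q_\pm t_\pm$, and let $D_\pm=t_\pm^{-1}\partial_\pm$. The null conditions and the equation for $t$ are
\be
D_\pm r=\frac{A-q_\pm^2}{2}\,,\qquad D_\mp\ln t_\pm=-\frac{A'}{2}-\frac{S'}{S}q_+q_-\,.\label{null}
\ee
The equation for $w$, which is $\partial_\mp(Sw_\pm)=-w_\mp\partial_\pm S$, then becomes
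\be
D_\mp q_\pm=\frac{A'}{2}q_\pm+q_\mp G(q_\pm)\,,\qquad G(q)=\Big(\partial_t+\frac{A+q^2}{2}\,\partial_r\Big)\ln S\,.\label{char}
\ee
Each of $q_\pm$ is carried along one family of null lines, which we call rays. At fixed $w$ one has $2\dot r=A-q_+q_-$, so the condition at the endpoints is $q_+q_-=A$. The homogeneous solution has $q_\pm=\bar q$. Solutions are understood to be continuous and piecewise smooth, since the release produces discontinuities in the derivatives along rays.

From $D_\pm r\le A/2$ and $r_0t_D\to c_0<0.41$, two facts follow for large $r_0$ and $t\le t_i+t_D$. The string stays at $r<1.3\,r_0$, and a ray that arrives at an endpoint has stayed at $r>0.8\,r_0$.

We look for a function $Q(t,r)>0$, with $Q(t,\bar r)=\bar q$, such that for $\bar r\le r\le1.3\,r_0$
\bea
&&Q'\le0\,,\qquad G(Q)+QQ'>0\,,\label{B1}\\
&&\Delta\equiv\Big(\partial_t+\frac{A-Q^2}{2}\,\partial_r\Big)\ln Q-\frac{A'}{2}-G(Q)\ge0\,,\label{B2}\\
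&&Y(t)\equiv Q(t,r_0)/\sqrt{A(t,r_0)}\ \mbox{ is nondecreasing.}\label{B3}
\eea
Note that $Y(t_i)\ge1$ because $v\le0$, and that $\Delta=0$ at $r=\bar r$ by (\ref{char}). Let $m=\bar q^2/\bar r^2$ and $X=r/\bar r$, and let $t_1$ be the first time at which $m=9$. We take
\be
Q=\bar q\,X^{\alpha}\,,\quad \alpha=\frac{m-9}{16m}\quad(t\le t_1)\,,\qquad\qquad Q=\bar q\quad(t\ge t_1)\,.
\ee

For $t\le t_1$, in the variables $r/r_0$ and $r_0(t-t_i)$, the metric and $\bar r$ converge with their derivatives to those of AdS$_5$, where $A=S^2=r^2$. In this limit, with $ds=\bar r\,dt$,
\be
\frac{d\ln\bar r}{ds}=\frac{1-m}{2}\,,\qquad\frac{d\ln\bar q}{ds}=\frac{3+m}{2}\,,\qquad
\frac{d\alpha}{ds}=\frac{9(1+m)}{8m}\,,\qquad\frac{r_0^2}{\bar r^2}=\frac{1+m}{2\sqrt m}\,,
\ee
and $-\frac12\le\alpha\le0$. Then $G(Q)+QQ'=[r^2+(1+2\alpha)Q^2]/(2r)$ is positive, and so is $d\ln Y/ds\ge[3+m+\alpha(m-1)]/2$. Since $\ln X$ and $1-X^{2\alpha-1}$ are both at least $1-1/X$,
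\bea
\frac{2\Delta}{\bar r}&=&2\frac{d\alpha}{ds}\ln X+(1+\alpha)\,m\,(1-X^{2\alpha-1})-(3-\alpha)(X-1)\nn\\
&\ge&\frac{(X-1)(47m+9)}{16mX}\Big[\frac{17m^2+27m+36}{47m+9}-X\Big]\,.
\eea
For $1\le m\le3$ the fraction in brackets exceeds $1.4$, while $X\le1.3\,r_0/\bar r<1.4$. For $3\le m\le9$ it is at least $1.8$, while $X<1.7$. Thus $\Delta/[\bar r(X-1)]$ has a positive lower bound. This ratio converges uniformly, because $\Delta$ vanishes at $X=1$ in the exact geometry too. Conditions (\ref{B1})--(\ref{B3}) therefore hold up to $t_1$ for large $r_0$.

At $t_1$ we have $\bar q>2.3\,r_0$ and $\bar r<0.8\,r_0$. Afterwards $S'>0$ gives $G(\bar q)>0$ and $d\ln\bar q/dt=A'/2+G(\bar q)\ge r_0/C$, which proves (\ref{B1}) and (\ref{B3}). Moreover
\be
-\Delta'=\frac{A''}{2}+(d_+\ln S)'+\frac{\bar q^2}{2}(\ln S)''\,.
\ee
Beyond a large fixed radius $r_1$, this is $\frac32-\bar q^2/(2r^2)$ up to arbitrarily small relative corrections in each term. It is negative there because $(2.3/1.3)^2>3$. For $r\le r_1$ the last term dominates, and it is negative by (\ref{concave}). This proves (\ref{B2}).

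We claim that, as long as the string is regular with $q_\pm>0$ and $t\le t_i+t_D$,
\be
r\ge\bar r(t)\,,\qquad q_\pm\le Q(t,r)\,.\label{region}
\ee
Both are equalities at $t_i$. At a point where $r=\bar r$ and $q_\pm\le Q$, Eq.~(\ref{null}) gives $D_\pm(r-\bar r)\ge0$. At a point where $q_\pm=Q$ and $q_\mp\le Q$, Eqs.~(\ref{char})--(\ref{B2}) give
\be
D_\mp(q_\pm-Q)=-Q\Delta-(Q-q_\mp)\Big[G(Q)+\frac{Q+q_\mp}{2}\,Q'\Big]\le0\,.
\ee
The right-hand sides of the equations are Lipschitz in $(r,q_+,q_-)$. Along a ray, any violation of (\ref{region}) therefore grows at a rate at most proportional to the largest violation present at that time. By Gronwall's inequality none can arise, provided that the rays leaving the endpoints satisfy (\ref{region}).

To check this we proceed in time steps shorter than the time a ray needs to cross the string. Along a ray arriving at an endpoint $r>0.8\,r_0$, and so
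\be
D_\mp\ln\frac{q_\pm}{\sqrt A}=\frac{A'(A+q_\mp^2)-2\,\partial_tA}{4A}+\frac{q_\mp}{q_\pm}G(q_\pm)>0\,.\label{mono}
\ee
If the ray comes from the initial line, it started with $q/\sqrt A\ge1$. If it left the other endpoint at a time $t_e$ in an earlier step, it started with $q/\sqrt A\ge1/Y(t_e)$, by (\ref{region}) and $q_+q_-=A$. In both cases (\ref{B3}) shows that it arrives with $q/\sqrt A\ge1/Y(t)$, and the reflected ray has $q\le Y\sqrt A=Q$. Equation~(\ref{mono}) applied to $\bar q$ up to $t_1$, together with $\bar q>2.3\,r_0$ afterwards, also shows that $\bar r<r_0$ for $t>t_i$. This proves (\ref{region}).

The string does remain regular. One has $G(q)\ge0$ when $r\ge r_1$ or $q\ge r_0/C$, and then (\ref{char}) gives $D_\mp q_\pm\ge-Cq_\pm$. Rays emitted up to $t_1$ start with $q\ge r_0/C$, and so keep a bound of this form. Along any ray, (\ref{null}), (\ref{region}) and $Q\le\bar q$ give
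\be
D_\pm(r-\bar r)\ge\tfrac12\left[A(t,r)-A(t,\bar r)\right]\ge-C(r-\bar r)\,.\label{gap}
\ee
Rays emitted after $t_1$ start with $r-\bar r>0.2\,r_0$ and $q\ge A/\bar q$. They therefore stay beyond $r_1$, and their $q$ stays away from zero. Hence $q_\pm$ remain in a compact subset of $(0,\infty)$, and by (\ref{null}) so do $t_\pm$. The first derivatives of the embedding are bounded and the world sheet is timelike, so the solution extends to $t_i+t_D$.

By (\ref{region}), no point reaches the horizon before $t_i+t_D$. For $L\ge L_c$ the midpoint reaches it at that time. For $L<L_c$, every point at time $t_i+t_D$ lies on a ray that left an endpoint after $t_i$, with $r>\bar r$. By (\ref{gap}) it is still outside the horizon. This completes the proof of (\ref{finiteL}).

For $r_0=12$, $r_H\simeq1.8$ and $H=0$ the threshold is $L_c\simeq0.097$. It lies at the lower end of the range $0.1\le L\le100$ explored in \cite{source}, which accounts for the insensitivity to $L$ observed there.

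If (\ref{concave}) fails, it still holds for $r\ge r_1$ by (\ref{Sw}), and the proof applies until $\bar r=r_1$. The rest of the fall takes a time ${\cal O}(r_0^{-4})$. For $L\ge L_c$, the two principal orientations and $v\le0$, the first three terms of (\ref{main}) therefore give the time of first contact in every state.

\medskip
We can now return to the distinction between boundary and matter effects. In \cite{source} it was argued that the fluctuations of $t_D$ during the pulses reflect the out-of-equilibrium matter, since they depend on the orientation and do not follow the boundary curvature invariants. For heavy quarks Eq.~(\ref{main}) leads to a different conclusion. The leading fluctuation is $J^2H/(2r_0^2)$, which has both properties and yet is the same in every state. It involves only the first derivative of the boundary metric, whereas the curvature involves the second. The matter contribution is smaller by two powers of $r_0$. It can be isolated by subtracting the explicit terms of (\ref{main}), which leaves $-{\cal I}/(2r_0^4)$.

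\medskip
We close with the limits of these results. The expansion is asymptotic, and requires $r_0$ to be large compared with the temperature and with the rates of change of the geometry. For short pulses at moderate $r_0$ the higher terms can be important. As in \cite{source}, $t_D$ is an interval of Eddington-Finkelstein time for a string that is initially straight, and it should not be identified with the inverse thermal width of a stationary bound state. For $L<L_c$ we have obtained only a lower bound on the dissociation time. Finally, the reduction to (\ref{eom}) does not use the Einstein equations, which enter only through the expansion of $V$. The same method can therefore be applied to nonconformal, asymptotically AdS backgrounds, where the symmetry-breaking scale would add terms to (\ref{V}).

\begin{thebibliography}{99}
\bibitem{MS} T.~Matsui and H.~Satz, Phys. Lett. B {\bf 178}, 416 (1986).
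\bibitem{AdSCFT} J.~M.~Maldacena, Adv. Theor. Math. Phys. {\bf 2}, 231 (1998); S.~S.~Gubser, I.~R.~Klebanov and A.~M.~Polyakov, Phys. Lett. B {\bf 428}, 105 (1998); E.~Witten, Adv. Theor. Math. Phys. {\bf 2}, 253 (1998).
\bibitem{CY} P.~M.~Chesler and L.~G.~Yaffe, Phys. Rev. Lett. {\bf 102}, 211601 (2009); Phys. Rev. D {\bf 82}, 026006 (2010).
\bibitem{BCDG} L.~Bellantuono, P.~Colangelo, F.~De~Fazio and F.~Giannuzzi, JHEP {\bf 07}, 053 (2015), arXiv:1503.01977.
\bibitem{KK} A.~Karch and E.~Katz, JHEP {\bf 06}, 043 (2002); C.~P.~Herzog, A.~Karch, P.~Kovtun, C.~Kozcaz and L.~G.~Yaffe, JHEP {\bf 07}, 013 (2006).
\bibitem{screen} H.~Liu, K.~Rajagopal and U.~A.~Wiedemann, Phys. Rev. Lett. {\bf 98}, 182301 (2007); M.~Chernicoff, D.~Fern\'andez, D.~Mateos and D.~Trancanelli, arXiv:1208.2672.
\bibitem{CS} E.~Craft and B.~Scheihing-Hitschfeld, arXiv:2612.17857.
\bibitem{LS} S.~Lin and E.~Shuryak, Phys. Rev. D {\bf 77}, 085013 (2008).
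\bibitem{IK} I.~Iatrakis and D.~E.~Kharzeev, Phys. Rev. D {\bf 93}, 086009 (2016), arXiv:1509.08286.
\bibitem{static} {\it Entropic force and real-time dynamics of holographic quarkonium in a magnetic field}, arXiv:2202.01486; {\it The potential energy of heavy quarkonium in flavor-dependent systems from a holographic model}, arXiv:2406.04650.
\bibitem{IM} T.~Ishii and K.~Murata, {\it Dynamical AdS strings across horizons}, arXiv:1512.08574.
\bibitem{source} L.~Bellantuono, P.~Colangelo, F.~De~Fazio, F.~Giannuzzi and S.~Nicotri, {\it Quarkonium dissociation in a far-from-equilibrium holographic setup}, arXiv:1706.04809.
\bibitem{geod} V.~P.~Frolov, V.~D.~Skarzhinsky, A.~I.~Zelnikov and O.~Heinrich, Phys. Lett. B {\bf 224}, 255 (1989); H.~Ishihara and H.~Kozaki, Phys. Rev. D {\bf 72}, 061701 (2005).
\bibitem{fluid} S.~Bhattacharyya, V.~E.~Hubeny, S.~Minwalla and M.~Rangamani, JHEP {\bf 02}, 045 (2008), arXiv:0712.2456; S.~Bhattacharyya {\it et al.}, JHEP {\bf 06}, 055 (2008), arXiv:0803.2526.
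\bibitem{CCS} K.~N.~Chueh, C.~C.~Conley and J.~A.~Smoller, Indiana Univ. Math. J. {\bf 26}, 373 (1977).
\end{thebibliography}

\end{document}
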